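# Loopless Generation of Eulerian Trails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bals, Pissis and Tinca compute a compressed representation of $z$ Eulerian trails of a directed graph with $m$ arcs in $O(m+z)$ total time. We show that, after $O(m)$ preprocessing and in $O(m)$ space, the trails can be generated with constant *worst-case* delay. The current trail is stored explicitly, and consecutive trails differ by one exchange of two subtrails. The result covers edge-distinct and node-distinct trails in multigraphs. We also decide whether there are at least $z$ trails in $O(m+\log^5 z)$ time, and we obtain constant worst-case delay for undirected graphs.

## 1. Introduction

Let $G$ be a directed multigraph with $m$ arcs, no isolated vertices, and an Eulerian trail from a given vertex $v_0$. Loops are allowed. The arcs are coloured so that arcs of the same colour have the same tail and the same head. A *solution* is the colour sequence of an Eulerian trail from $v_0$, and $N$ is the number of solutions.

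If all colours differ, the solutions are the edge-distinct trails. If each arc is coloured by its pair of endpoints, they are the node-distinct trails. We use a word RAM with $\Theta(\log m)$-bit words. Vertex names and colours are integers of size $O(m)$.

### Previous results

- Bals, Pissis and Tinca [1] build a compressed trie of $\min(z,N)$ trails in $O(m+\min(z,N))$ time, for both notions of distinctness. This improved the $O(mz)$ bound of Conte et al. [2], both for enumeration and for deciding whether $N\ge z$. The bound is on total time, and a single new trail may take $\Theta(m)$ time.
- Gawrychowski and Knapik [3] list arborescences in constant average time and linear space, with delay $O(m)$. Through the BEST theorem, this lists edge-distinct trails encoded by the order of exits at each vertex.
- Kurita and Wasa [4] list the Eulerian trails of an undirected graph in constant amortized time, with linear preprocessing and space.

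A *transposition* exchanges two disjoint subtrails that have the same first vertex and the same last vertex. One of the two may be empty. Transpositions connect all solutions (Ukkonen [5], Pevzner [6]). Zhang and Guo [7] proved an existence result: the transformation graph on directed Euler tours is Hamiltonian. Constant worst-case delay, also called *loopless* generation, was known in special cases such as multiset permutations [8], which is our problem on one vertex.

### New results

**Theorem 1.** There is a deterministic algorithm with $O(m)$ preprocessing time and $O(m)$ space that visits every solution exactly once, with $O(1)$ worst-case delay. It keeps the current Eulerian trail as a doubly linked list of all $m$ arcs. Each step is one transposition and changes at most four successor pointers.

Recording the first trail and the next $z-1$ transpositions represents $z$ trails in $O(m+z)$ time, which recovers the bound of [1].

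The number four is optimal. With differently coloured arcs $a,b\colon x\to y$ and an arc $c\colon y\to x$, the only trails are $acb$ and $bca$. They differ in four successor pointers, counting that of the list header.

**Theorem 2.** Given $z\ge1$ in binary with its length, or $z=\infty$, one can compute $\min(z,N)$ deterministically in $O(m+\log^5\min(z,N))$ time.

This improves the dependence on $z$ and $N$ in [1] exponentially. In particular, exact counting takes linear time whenever $N\le 2^{m^{1/5}}$.

**Theorem 3.** The edge-distinct Eulerian trails from a given vertex of an undirected multigraph without self-loops can be generated with $O(m)$ preprocessing, $O(m)$ space and $O(1)$ worst-case delay. The trail is stored as a pairing of the half-edges at each vertex. Each step is one transposition or one reversal of a closed subtrail.

### Method and credit

We design a search tree in which any $k$ consecutive solutions cost $O(m+k)$ time, wherever they occur in the listing. A queue of $m$ pending steps then gives constant delay.

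Our two reduction rules are versions of those in [1]. Two-way paths are compressed in both [1] and [3], and [3] shows that a graph with few arborescences decomposes into few such paths. Lemma 5 is an analogue for coloured trails. Part of Lemma 8 adapts Uno's push-out amortization [9], and the output queue is also an idea of Uno [10]. The only external results we use are Hierholzer's linear-time algorithm and, for Theorem 2, the BEST and matrix-tree theorems and fraction-free elimination.

## 2. Instances, moves and reduction

Append to $G$ an arc of a new colour from the last vertex of the trail to a sink $\bot$. Put a dummy *start arc* $e_0$ in front of the trail.

An *instance* is a sequence $W=e_1\cdots e_n$ of arcs, each with a fixed tail and colour. The head of $e_i$ is defined as the tail of $e_{i+1}$, and the head of $e_n$ is $\bot$. We require that arcs of equal colour have equal tails and equal heads. Thus deleting arcs from $W$ automatically redirects the arc before them.

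An instance describes a graph together with a *current trail*. Its vertices are the tails of $e_1,\dots,e_n$. Its solutions are the colour sequences of its Eulerian trails from $e_0$ to $\bot$. The number $\deg v$ of arcs leaving $v$ equals the number entering $v$, counting $e_0$. The empty instance has one solution.

Two disjoint stretches of $W$ *meet* if some vertex is a tail in both.

### Moves

If distinct arcs $p,q$ have the same tail, the *switch* $(p,q)$ exchanges their predecessors. A *move* is a pair of switches that takes an Eulerian trail to another Eulerian trail.

Every move is a transposition. Indeed, if $p$ precedes $q$, the first switch detaches the closed subtrail $[p,q)$. The second switch $(x,y)$ must reattach it, so we may assume that $x$ is in it and $y$ is not. If $y$ comes later, the result exchanges $[p,x)$ with $[q,y)$. If $y$ comes earlier, it exchanges $[y,p)$ with $[x,q)$. A move changes at most four predecessors, and hence at most four successors.

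**Lemma 4.** Let $v$ be the tail of $e_1$. Let $c$ be a colour leaving $v$ other than that of $e_1$, and let $e_j$ be the first arc of colour $c$. Some solution begins with $c$ if and only if $e_1\cdots e_j$ meets $e_{j+1}\cdots e_n$. In that case one move makes $e_j$ the first arc.

*Proof.* Suppose the stretches meet. Since $e_1$ and $e_j$ have the same tail, there are arcs $x$ before $e_j$ and $y$ after $e_j$ with a common tail. Apply $(e_1,e_j)$ and then $(x,y)$.

Suppose they do not meet. Then $v$ does not recur after $e_j$, so $e_j$ is the only arc of colour $c$. A trail starting with $e_j$ is confined to the arcs after $e_j$ and cannot use $e_1$. ∎

In particular, at most one colour leaving $v$ cannot begin a solution.

Position $i$ is *branching* if some solution first differs from the current one at position $i$. Let $\beta$ be the number of branching positions. Applying Lemma 4 to suffixes gives the following criterion.

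> **(∗)** Let $v$ be the tail of $e_i$, and let $e_j$ be the last arc leaving $v$. Position $i$ is non-branching exactly when both of these hold:
> - all arcs leaving $v$ in positions $i,\dots,j-1$ have the colour of $e_i$;
> - either $e_j$ has that colour too, or $e_i\cdots e_j$ does not meet $e_{j+1}\cdots e_n$.

### Reduction

A vertex $v$ is *trivial* if

- **(T1)** all arcs leaving $v$ have one colour, or
- **(T2)** all but one of them are loops of one colour.

In both cases the non-loop arcs leaving $v$ have a common head $w$. To *suppress* $v$, delete all arcs leaving it. This redirects the remaining arcs entering $v$ to $w$, so the result is an instance. Only $w$ can become newly trivial.

Suppression is a bijection on solutions. For (T1), its inverse inserts one deleted arc after each arc that entered $v$. For (T2), it inserts all the loops and then the exit after the unique non-loop arc that entered $v$. The deleted positions are non-branching, and surviving positions keep their branching status.

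An instance is *reduced* if it has no trivial vertex. To *reduce* an instance, suppress trivial vertices until none remain.

## 3. Few solutions imply few chains

In a reduced instance, a *link* is a pair of distinct vertices of degree 2 joined by arcs in both directions. Each vertex is in at most two links. Links cannot form a cycle, because no arc would leave that cycle. They therefore partition the vertices into paths, called *chains*. A vertex in no link is a chain by itself. Define

$$\kappa=\text{the number of chains},\qquad \mu=\sum_v(\deg v-2),\qquad \omega=1+\kappa+\mu .$$

All degrees are at least 2, and $\kappa$ is the number of vertices minus the number of links.

**Lemma 5.** In a reduced instance, $\kappa\le 11\beta$ for every choice of current trail. Consequently there are at least $2^{\kappa/11}$ solutions.

*Proof.* Call a vertex *active* if it is the tail at some branching position, and *passive* otherwise. There are at most $\beta$ active vertices. By (∗), an active vertex with $g$ outgoing colours has at least $\max(1,g-2)\ge g/3$ branching positions. So at most $3\beta$ colours leave active vertices.

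For passive $v$, let $I_v$ be the interval from its first to its last occurrence as a tail. Apply (∗) at the first occurrence. Since $v$ is not trivial, its outgoing colours appear in the order $a^kb$, with $k\ge1$, $a\ne b$, and $a$ not a loop colour. Moreover,

$$\text{no vertex occurring in } I_v \text{ occurs after } I_v. \tag{1}$$

By (1), any two of these intervals are nested or disjoint, so they form a forest. Assign each active vertex to the smallest interval containing its last occurrence, if there is one.

Every leaf $I_v$ is assigned a vertex. Indeed, the head of $a$ has its last occurrence in $I_v$, and if it were passive its interval would lie strictly inside $I_v$. Hence the forest has at most $\beta$ leaves.

Call a passive vertex $v$ *special* in any of these cases:

1. $I_v$ is assigned an active vertex.
2. $I_v$ has at least two children.
3. $I_v$ has exactly one child $I_u$, and the arc just before $I_u$ has an active tail.

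Cases 1 and 2 each occur at most $\beta$ times. Case 3 occurs at most $3\beta$ times, since the colour of that arc determines $u$. So there are at most $5\beta$ special vertices.

Call the other passive vertices *plain*. Let $v$ be plain, with unique child $I_u$. Every tail in $I_v\setminus I_u$ is either $v$ or active. The arc just before $I_u$ leaves $v$, because case 3 fails. Thus $a$ goes from $v$ to $u$. The arc just after $I_u$ also leaves $v$, by (1) and because case 1 fails. Thus there is an arc from $u$ to $v$.

If $k\ge2$, the second arc of colour $a$ lies between two occurrences of $u$. Then $v$ occurs both in and after $I_u$, contradicting (1). So every plain vertex has degree 2, and a plain vertex with a plain child is linked to that child.

At most $5\beta$ plain vertices have a special child. Each other plain vertex accounts for a distinct link. Therefore $\kappa\le\beta+5\beta+5\beta$.

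Finally, every root-to-leaf path in the trie of solutions has at least $\kappa/11$ branching nodes. So the trie has at least $2^{\kappa/11}$ leaves. ∎

## 4. The search tree

Branching on the first colour can make an instance collapse under reduction. We isolate three configurations responsible for this and branch on each of them as a whole.

### 4.1 Gadgets

Let $v$ be the first vertex of a nonempty reduced instance. A *gadget* is a vertex set $U\ni v$ with a set of *inner arcs*, of one of these forms.

- **Loop.** $U=\{v\}$. The inner arcs are all the arcs of one loop colour. Exactly two other arcs leave $v$.
- **Two-cycle.** $U=\{v,w\}$. The inner arcs are all the arcs of one colour $v\to w$ and of one colour $w\to v$, at least three arcs in total. Exactly one other arc leaves each of $v$ and $w$.
- **Chain.** $U$ is a chain $v=u_1,\dots,u_k$ with $k\ge2$. The inner arcs are one arc in each direction for each link.

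If $v$ is in a link, it is an end of its chain, because $e_0$ enters it. So it lies in a chain gadget.

We call the first two forms *runs*. No vertex of a run is in a link: it has degree at least 3, or both its incoming arcs come from a vertex of degree at least 3.

In every gadget, exactly two non-inner arcs have their tail in $U$. Call them the *exits*. By degree balance, exactly two non-inner arcs have their head in $U$. One is $e_0$. Call the other the *entry* $e$. The entry may itself be an exit. Since the inner arcs form a union of colour classes, no other arc has the colour of $e$.

A *routing* is a pair $(A,B)$ of walks that start at $v$ and at the head of $e$, respectively. Each consists of inner arcs followed by one exit, and together they use every arc with tail in $U$ once. The *type* of a routing is the exit that ends $A$. We identify routings with the same type and the same colour sequences.

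Every Eulerian trail has the form

$$W=A\,X\,B\,Y,$$

where $(A,B)$ is a routing and the possibly empty stretches $X,Y$ have no tail in $U$. Replacing $(A,B)$ by another routing of the same type gives another Eulerian trail.

The sequence $XY$ is an instance, since only $e_0$ and $e$ can be redirected. We call it the *outer instance*. Its graph depends only on the type. Its solutions correspond bijectively to the solutions with any one routing of that type.

**Lemma 6.**

(a) Given a routing, each routing of the opposite type is obtained by one switch between an arc of $A$ and an arc of $B$. Within one type, the colour sequence of $A$ determines the routing.

(b) A chain gadget has one routing of one type and $k$ of the other. A run with $r$ arcs, exits included, has at least $\max(2,\lfloor (r-1)/2\rfloor)$ routings of each type. For a run, the switches in (a) can be listed in $O(r)$ time.

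(c) The opposite type occurs in some Eulerian trail if and only if $X$ meets $Y$. In that case one move changes the type.

*Proof.* Consider a chain gadget. The entry has head $u_k$. If $A$ runs through the chain and exits at $u_k$, then $B$ runs through it in the other direction. This is the *straight* routing. Otherwise $A$ goes to some $u_j$, returns, and exits at $u_1$. Then $B$ must go from $u_k$ to $u_j$ and back. This routing *turns at* $u_j$. Switching the two arcs leaving $u_j$ converts the straight routing into this one, and conversely. This proves (a) and (b) for chains.

In a run, each vertex has one inner colour, so a routing is determined by its type and by $|A|$. Switching $A[i]$ with $B[j]$ gives a routing of the opposite type whose first walk has length
$$\ell=|B|+i-j.$$
Each $\ell\in\{1,\dots,r-1\}$ comes from exactly one pair $(i,j)$ with $\min(i,j)=1$.

For a loop gadget, $A[i]$ and $B[j]$ always have the same tail, and $r\ge3$. For a two-cycle, tails alternate, and $r\ge5$. The two tails then agree exactly when $\ell$ is odd and the exit of $B$ leaves $v$, or $\ell$ is even and that exit leaves $w$. Every routing of the opposite type satisfies this parity condition. So these switches produce all routings of the opposite type, and their number is as claimed. Starting from one of them gives the count for the original type.

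For (c), suppose $X$ meets $Y$. Apply a switch from (a), and then a switch between $X$ and $Y$. The first detaches a closed subtrail containing $X$, and the second reattaches it. If $X$ does not meet $Y$, a trail that takes the exit of $B$ is afterwards confined to the arcs of $Y$. So that exit cannot be used first. ∎

### 4.2 The recursion

Each node of the search tree is a reduced instance. The root is the reduction of the input with any Eulerian trail. The leaves are empty instances. A nonempty node is explored as follows.

**Ordinary node** (there is no gadget). There is one child for each colour that can begin a solution. Take the current first colour first. For each later colour, bring it to the front by the move of Lemma 4. Form the child by deleting the first arc and reducing, and explore it.

**Gadget node** (choose any gadget). There is one child for each routing of the current type. If the exits have different colours and $X$ meets $Y$, there is also one for each routing of the opposite type. Each child is the reduced outer instance. If the exits have the same colour, the current type already realizes every solution.

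The routings of one type are visited by a *sweep*. Choose a switch $\sigma_1$ that takes the current routing to a routing $Z$ of the opposite type. Let $\sigma_2,\dots,\sigma_h$ take $Z$ to the other routings of the current type. Explore the child for the current routing. Then, for $i=1,\dots,h-1$, apply $\sigma_i$ followed by $\sigma_{i+1}$ and explore the next child. These two switches preserve the type, so they form a move even if $Z$ occurs in no Eulerian trail.

If the opposite type is needed, change type by Lemma 6(c) and sweep again.

Moves are never undone. Each child starts from the trail left by its preceding sibling, modified by one move. A move in a descendant is also a move in each ancestor and in $G$, with deleted arcs staying attached behind their predecessors.

At every node, the children partition the solutions. By induction, **the search visits every solution exactly once and makes exactly one move between consecutive leaves.**

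## 5. Size bounds for the tree

For a node $s$, let $N(s)$ be its number of leaves and $d(s)$ its number of children. Call $s$ *branching* if $d(s)\ge2$.

Let $r(s)$ be the number of arcs of the gadget, exits included, if $s$ is a run node. Otherwise let $r(s)=0$. By Lemma 6(b), run nodes are branching and satisfy $r(s)\le 3d(s)$.

An ordinary or chain node is branching exactly when its first position is branching. For a chain, this holds because the routings turning at $u_1$ and at $u_2$ have the same type and begin with different colours.

**Lemma 7.** Let $t$ be a child of $s$.

(a) The vertices removed in passing from $s$ to $t$ form whole chains. Links between surviving vertices survive, and at most two links are created. Moreover, $\kappa(s)-4\le\kappa(t)\le\kappa(s)$.

(b) At a gadget node, all children have the same $\mu$, and $\mu(s)-r(s)\le\mu(t)\le\mu(s)$. At an ordinary node, $(\mu(s)-1)/2\le\mu(t)\le\mu(s)$, and all children but at most one satisfy $\mu(t)\ge\mu(s)-1$.

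(c) If $d(s)=1$, then either $\mu(t)=\mu(s)$, or $\mu(t)=\mu(s)-1$ and $t$ is branching.

(d) If $t$ is the first child, surviving positions keep their branching status, and at most $d(s)-1$ branching positions are deleted.

*Proof.* **(a) and (b) at a gadget node.** Deleting $U$ removes at most two chains. It lowers $\mu$ by at most $r(s)$, and by the same amount for all children.

Apart from $e_0$, only $e$ can be redirected, and its colour is unique. So a trivial vertex arises only if $e$ becomes a loop at a vertex $p$ of degree 2. Suppressing $p$ again redirects a single arc of unique colour. This creates another trivial vertex exactly when that vertex was linked to $p$. Repeating the argument shows that the reduction removes precisely the chain of $p$. This leaves $\mu$ unchanged.

In the end at most one surviving arc other than $e_0$ has been redirected, so at most one link is new.

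**(a) and (b) at an ordinary node.** The first vertex $v$ is in no link. Delete the first arc, of colour $c$. Only $v$ can become trivial. If it does not, $\mu$ drops by one and at most two links appear, both at $v$.

The vertex $v$ cannot now consist of loops of one colour $a$ and one other outgoing arc. If $c=a$, it would have been trivial in $s$. If $c\ne a$, it would have formed a loop gadget.

The remaining case is that $v$ now has $k\ge1$ outgoing arcs, all of one colour $a\ne c$, with head $w$. Suppress $v$. Only $w$ could become trivial, and only by (T2), with a loop colour that went from $w$ to $v$ in $s$. But then $\{v,w\}$ would have been a two-cycle gadget or a link. So the reduction stops. At most two links appear, both at $w$.

In this case $\mu(t)=\mu(s)-(k-1)$. If $k\ge2$, then $\deg w\ge k$ gives $\mu(t)\ge k-2$, and hence $\mu(s)\le2\mu(t)+1$. Also, if $k\ge2$, the only other possible child begins with $a$, and it leaves $v$ with two colours. So at most one child is exceptional.

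**(c)** At a chain node, or at an ordinary node with $\deg v=2$, the value of $\mu$ is unchanged. Otherwise, by (∗), the colours leaving $v$ appear in the order $a^kb$ with $k\ge2$. Colour $a$ has a head $w\ne v$, and the last occurrence of $w$ precedes the last occurrence of $v$.

Deleting the first arc leaves a reduced instance starting at $w$. The second arc of colour $a$ lies between two occurrences of $w$. So $v$ occurs both between the first and last occurrences of $w$ and after them. Since $w$ has at least two outgoing colours, (∗) shows that the first position of $t$ is branching. Hence $t$ is branching.

**(d)** Suppression preserves branching status and deletes no branching position. This settles ordinary nodes. At a gadget node, $A$ determines the routing. So no position of $B$ is branching, and the positions of $X$ and $Y$ have the same status as in the outer instance. Each branching position of $A$ is the first point of difference from the routing of some other child. Different positions give different children. ∎

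By (a) and (b), any children $t,t'$ of $s$ satisfy

$$\omega(s)=O(\omega(t)+r(s)),\qquad \omega(t)=O(\omega(t')). \tag{2}$$

**Lemma 8.** For any node $s_0$, let $T$ consist of $s_0$ and all its descendants that are not first children. Then

$$\sum_{t\in T}\omega(t)+\sum_{s\text{ in the subtree of }s_0} r(s)=O(N(s_0)).$$

*Proof.* Write $N_0=N(s_0)$. The paths that start at nodes of $T$ and follow first children partition the subtree, so $|T|=N_0$. The sum of $d(s)-1$ over internal nodes is $N_0-1$. Hence there are fewer than $N_0$ branching nodes, and their values of $d$ sum to at most $2N_0$. This gives $\sum r(s)\le6N_0$.

By Lemmas 5 and 7(d), $\kappa(t)$ is at most 11 times the sum of $d(s)-1$ over the internal nodes of the path from $t$. Thus $\sum_{t\in T}\kappa(t)\le11N_0$.

It remains to bound $\mu$. Let $S(s)$ be the sum of $\mu$ over the children of $s$. By Lemma 7(b), a branching ordinary node has $S(s)\ge\frac32(\mu(s)-1)$. A branching gadget node has $S(s)\ge2(\mu(s)-r(s))$. In both cases

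$$\mu(s)\le\tfrac23S(s)+3d(s).$$

By Lemma 7(c), a node with one child has $\mu(s)=S(s)$, except for fewer than $N_0$ nodes where $\mu(s)=S(s)+1$. Leaves have $\mu=0$. Summing over the subtree and cancelling gives

$$\mu(s_0)+\tfrac13\sum_{s\text{ branching}}S(s)\le7N_0 .$$

Every node of $T$ other than $s_0$ is a child of a branching node, so the lemma follows. ∎

## 6. Implementation

The search works on a private structure and reports each move as four arc names. We show that it can operate on a node in time depending on $\omega$, however long its chains are.

### Skeletons

An interior vertex $y$ of a chain, with neighbours $x,z$, is *straight* if the trail passes it as $xyz$ and $zyx$. Otherwise it *turns*. At most one interior vertex of a chain turns, since the trail could not enter the arcs between two such vertices.

In every chain with at least four vertices, we *hide* straight interior vertices until only the two ends and one interior vertex are visible. Hiding a vertex deletes its two outgoing arcs from the stored sequence. The hidden vertices, with the names of their arcs, are kept in a linked list at the visible interior vertex.

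The stored sequence is the *skeleton*. It is an instance whose graph is that of the node with long chains shortened to three vertices. It has at most $6\kappa+\mu=O(\omega)$ arcs.

Hiding does not affect the tests in Lemma 4, in (∗) at visible positions, or in Lemma 6(c). To see this, hide one vertex $y$ at a time. Each occurrence of $y$ is adjacent to an occurrence of each of its two neighbours.

- In the first two tests, the first stretch begins and ends with arcs leaving a visible vertex $v$. If $y$ occurs in both stretches, so does any neighbour of $y$ other than $v$.
- In the third test, if $y$ occurs in $X$ and in $Y$, then its chain is disjoint from $U$. So both its neighbours occur in $X$ and in $Y$.

A scan of the skeleton therefore performs any one test, and finds the corresponding move at visible vertices, in $O(\omega)$ time. Scans use shared scratch arrays and clear only the entries they touch.

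We can also mark *all* visible branching positions in $O(\omega)$ time. For each $j$, let $\lambda(j)$ be the largest $i\le j$ whose tail recurs after $j$, or $0$ if there is none. To compute it, scan from left to right with a stack. At step $j$, push $j$, and then pop while the tail at the top position has no occurrence after $j$. The remaining top is $\lambda(j)$. The stretches in (∗) meet exactly when $\lambda(j)\ge i$. One right-to-left scan now evaluates (∗) everywhere.

### Descending

We store the skeleton as a doubly linked list. Each vertex has its degree and a doubly linked list of its outgoing colours. Each colour has its size and a doubly linked list of its arcs. Heads are read from successors, so redirection costs nothing.

Deleting an arc, testing a vertex for triviality and detecting a gadget each take $O(1)$ time. The visible parts of $A$ and $B$ are found in $O(1+r(s))$ time: $A$ is a prefix, and $B$ is read backwards from the other exit. The root, including its initial trail and its reduction, is built in $O(m)$ time.

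By Lemma 7(a), passing to a child removes chains only as a whole. A removed chain takes its hidden list with it at no cost. The at most two new links appear at the places identified in the proof of that lemma. We restore the skeleton form there by hiding $O(1)$ vertices and concatenating $O(1)$ lists.

Passing to the first child therefore takes time proportional to the number of arcs deleted from the skeleton, and this number is positive.

Call the root and every non-first child a *top*. On entering a top $t$, we mark its branching positions and then follow first children to a leaf. By Lemma 7(d), the marks tell us in $O(1)$ time whether each node on this path is branching. We record the answer in the node's stack frame. The whole descent takes $O(\omega(t))$ time.

### Returning

Deletions and list concatenations are logged and undone in reverse order. A deleted arc is reinserted directly after the arc that preceded it in the skeleton when it was deleted.

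This remains correct although moves have occurred in between. A switch changes only the predecessors of its own two arcs, so a stretch of absent arcs stays attached behind the same arc. The only switches at absent arcs occur in sweeps, which we handle as follows.

**Run sweeps.** Compute $Z$ and $\sigma_1,\dots,\sigma_h$ in $O(r(s))$ time and store them in the frame.

**Chain sweeps.** The straight type has only one routing. For the other type, start at the vertex where the routing currently turns, which is visible. Continue through the hidden list, and finish with the other visible vertices. Each hidden vertex is switched twice, so its arcs regain their predecessors. Thus all hidden vertices are straight again when the sweep ends.

During a sweep, the reduced outer skeleton stays in place and is reused for each child. So each sweep move costs $O(1)$.

After a sweep, undo the hiding and reduction of the outer instance. Then compute the visible part of the final routing $(A,B)$ in $O(1+r(s))$ time. Insert $A$ after $e_0$, and then $B$ after $e$.

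### Moving to the next child

A node with one child performs no scan.

A branching ordinary node performs one scan after its first child, to identify the infeasible colour if there is one. It then steps through the colour list of $v$, whose order is restored by undoing. It skips that colour and the initial colour, and performs one scan per new child.

A branching gadget node needs to know whether the opposite type is feasible. It determines this just before its second child: it restores its skeleton, scans it, and rebuilds the outer skeleton if the sweep continues. It performs one more scan if and when it changes type.

Thus every scan of $s$ is immediately followed by entry into a non-first child $t$. By (2), the scan and any rebuilding cost $O(\omega(t)+r(s))$. A run node performs only $O(1)$ such scans.

### Costs

Number the leaves $1,\dots,N$ in visiting order. Let $t_j$ be the top whose descent ends at leaf $j$. Apart from building the root, the work consists of:

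- **(W1)** $O(\omega(t_j))$ between leaves $j-1$ and $j$, or before leaf 1 if $j=1$;
- **(W2)** $O(r(s))$ in total for each run node $s$, spent while $s$ is on the stack;
- **(W3)** $O(1)$ for each log entry or frame that is removed.

The log has $O(1)$ entries per currently absent arc. A frame occupies $O(1+r(s))$ words. The recursion depth is $O(m)$, and the runs on a root-to-leaf path have disjoint arc sets. So the total space is $O(m)$.

## 7. Constant worst-case delay

**Lemma 9.** For $1\le a<b\le N$, the search takes $O(m+b-a)$ time from leaf $a$ to leaf $b$. It takes $O(m)$ time before leaf 1 and after leaf $N$.

*Proof.* Before leaf 1 there is only the construction of the root and one descent. After leaf $N$ there is only the unwinding of the stack. Both take $O(m)$ time.

Between leaves $a$ and $b$, each item removed in (W3) was either present at leaf $a$ or created since. So it suffices to bound (W1) and (W2).

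Call a node *enclosed* if all its leaves lie in $(a,b]$. The maximal enclosed nodes have disjoint subtrees with $b-a$ leaves in total. By Lemma 8, enclosed tops and enclosed run nodes contribute $O(b-a)$.

Any other run node on the stack during this period is an ancestor of leaf $a$ or of leaf $b$. Runs along a path are disjoint, so these nodes contribute $O(m)$.

It remains to consider tops $t_j$ with $a<j\le b$ that are not enclosed. Each is an ancestor of leaf $b$. Let $t'_j$ be its preceding sibling, whose last leaf is $j-1\ge a$. These siblings hang off the path to leaf $b$, so their subtrees are disjoint.

At most one $t'_j$ contains leaf $a$, and for that one we use $\omega(t_j)=O(m)$. All the others are enclosed. For them, (2) and Lemma 8 give

$$\omega(t_j)=O(\omega(t'_j))=O(N(t'_j)).$$

These terms sum to $O(b-a)$. ∎

**Proof of Theorem 1.** Keep the initial trail in a public doubly linked list. On reaching each leaf after the first, the search appends the corresponding move to a queue of capacity $m$. On termination it appends an end marker.

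By Lemma 9 there is a constant $C$ with the following property. From the start, or from just after any append, the search produces $m$ more items or terminates within $Cm$ steps.

During preprocessing, run the search until the queue is full or the search ends. To answer a request for the next solution, remove one item from the queue. If it is the end marker, stop. Otherwise apply the move to the public list. Then run the search for $C$ steps, pausing early if the queue becomes full or the search ends.

Whenever the queue is full, its contents serve the next $m$ requests. During those requests the queue becomes full again or the search ends. Otherwise the search would have run for $Cm$ steps and appended $m$ items, which would fill the queue. So no request finds the queue empty.

Each request takes $O(1)$ worst-case time and applies one move. The preprocessing time and the space are $O(m)$. ∎

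## 8. Counting: proof of Theorem 2

Let $L=2+\log_2\min(z,N)$. Reduce the input and find its chains in $O(m)$ time. If $\kappa$ is at least 11 times the bit length of $z$, return $z$, which is correct by Lemma 5. Otherwise Lemma 5 gives $\kappa=O(L)$. If the reduced instance is empty, return 1.

Let $\Lambda$ be the matrix indexed by the vertices of the reduced instance, with

$$\Lambda_{uv}=[u=v]\deg u-\#\{\text{arcs }u\to v\}.$$

The matrix-tree theorem says that $\det\Lambda$ counts the spanning arborescences directed towards $\bot$. The BEST theorem [11] says that the number of Eulerian trails with distinguishable arcs is $\det\Lambda\cdot\prod_v(\deg v-1)!$.

Let $m_c$ be the number of arcs of colour $c$. Each solution corresponds to $\prod_c m_c!$ such trails. Hence

$$N=\det\Lambda\cdot\prod_v\frac{M_v}{\deg v},\qquad M_v=\frac{(\deg v)!}{\prod_{c\text{ leaving }v}m_c!}. \tag{3}$$

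**The multinomials.** Fix an arborescence, and let $c(v)$ be the colour it uses at $v$. Then $\det\Lambda\ge\prod_v m_{c(v)}$. Each $M_v\,m_{c(v)}/\deg v$ is a multinomial coefficient, so it is at least 1. Thus (3) gives $N\ge M_v/\deg v$ for every $v$.

Compute $M_v$ by starting with a most frequent colour and adding the other arcs one at a time. Each addition multiplies the value by a ratio of two integers that are at most $m+1$, and this ratio is at least 2. If the value reaches $z\deg v$, return $z$.

Each vertex therefore needs $O(L+\log m)$ steps, each taking $O(L)$ time. Only $O(\kappa)$ vertices need this computation, because vertices of degree 2 have $M_v/\deg v=1$. The total is $O(L^3+L^2\log m)=O(m+L^4)$.

**The determinant.** Consider a chain $u_1,\dots,u_k$ with $k\ge3$. Its interior gives a tridiagonal block of order $k-2$, with 2 on the diagonal and $-1$ beside it. This block has determinant $k-1$. Its inverse has corner entries $(k-2)/(k-1)$ on the diagonal and $1/(k-1)$ off it.

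Taking the Schur complement therefore contributes a factor $k-1$ and changes only four entries. It subtracts $(k-2)/(k-1)$ from $\Lambda_{u_1u_1}$ and $\Lambda_{u_ku_k}$. It subtracts $1/(k-1)$ from $\Lambda_{u_1u_k}$ and $\Lambda_{u_ku_1}$.

Doing this for every chain leaves a matrix of order at most $2\kappa$, which can be built directly in $O(m+\kappa^2)$ time. After clearing denominators row by row, its entries have $O(\log m)$ bits.

Fraction-free elimination [12] computes its determinant with $O(\kappa^3)$ arithmetic operations on minors and products of two minors. These numbers occupy $O(\kappa)$ words, so schoolbook arithmetic takes $O(\kappa^5)$ time in total.

Finally, evaluating (3) combines $O(L)$ numbers of $O(L)$ words each, in $O(L^4)$ time. ∎

## 9. Undirected graphs: proof of Theorem 3

Attach pendant dummy edges at the two ends of the trail. A trail pairs the half-edges at each vertex. Call each pair a *visit*. Since the input has no self-loops, distinct pairings that form a trail give distinct edge sequences.

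For each half-edge, store its partner in its visit and the opposite end of its edge. For each vertex, store a doubly linked list of its half-edges.

Deleting a visit fuses its two edges into one. This changes only opposite-end pointers and vertex lists. Reversals and transpositions change only partner pointers. So a deletion can be undone in $O(1)$ time regardless of the steps made in between. If a fusion creates a loop, its two half-edges remain distinguishable.

Reduce an instance by deleting the visit of every vertex that is visited only once. Consider a nonempty reduced instance with $n$ visits. Write the visits of its first vertex, in trail order, as

$$(h_0,o_0),\dots,(h_{k-1},o_{k-1}),\qquad k\ge2,$$

where the trail enters by $h_i$ and leaves by $o_i$. Branch on the partner of $h_0$, taking the current partner first.

- Any $h_i$ with $i\ge1$ becomes the partner by reversing the closed subtrail from $o_0$ to $h_i$.
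- Any $o_i$ with $i\ge1$ becomes the partner by the transposition of Lemma 4, provided some vertex is visited both before and after the edge of $o_i$. This always holds for $i<k-1$. If it fails, that edge is a bridge, and taking it first strands the edge of $o_0$.

So at most one choice is infeasible, and every internal node has at least $2k-2\ge2$ children. Each child can be reached from any current trail by one step, found by an $O(n)$ scan. It is formed by deleting the first visit and reducing, so it has $n-1$ or $n-2$ visits.

Set $\omega=n+1$ and $r=0$. Then (2) holds, and the work is as in (W1) and (W3). The first-child path from a node with $n$ visits contains at least $n/2$ branching nodes. The paths from different tops are disjoint, so the conclusion of Lemma 8 holds. Section 7 uses only these facts and the linear space bound, so it applies unchanged. ∎
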